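\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Fair Team Contracts Beyond Submodular Rewards and Pure Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A team contract is fair if no member gains by exchanging success shares with a colleague and letting the team reach a new equilibrium. Chen, Castiglioni and Li gave a constant-factor approximation for submodular rewards and pure equilibria, and left open more general rewards and mixed equilibria. We determine the approximability for XOS rewards and for mixed equilibria, including the leading constant. For XOS rewards the best achievable ratio is $(1\pm o(1))\ln n/\ln\ln n$, however the equilibrium after a swap is selected. Doing better is NP-hard and needs $2^{n^{\Omega(1)}}$ value and demand queries, although both unconstrained and equal-pay contracts admit constant approximations. The same query threshold holds for submodular rewards once agents may mix. If incentive constraints must hold with a fixed margin $\delta$, the selection rule becomes decisive. Optimistic selection restores a minimum wage and a constant ratio, asymptotic to $\ln(1/\delta)/\ln\ln(1/\delta)$. Pessimistic selection leaves the ratio at $(\frac12\pm o(1))\ln n/\ln\ln n$. One equal-pay algorithm attains all of these bounds.
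\end{abstract}

\section{Introduction}

In the team contract model of \citet{DEFK23}, a principal pays each agent a share of a joint project's reward in return for hidden effort. Revenue-maximizing shares can be very unequal. \citet{CCL} therefore ask that no agent envy a colleague, where envy is judged by swapping the two contracts and recomputing the equilibrium. For submodular rewards and pure equilibria they show that optimal fair contracts have a minimum wage, exceed the best equal-pay revenue by a factor of at most about $1.445$, and can be approximated within a constant.

These results rest on one fact: after a swap, at most one agent stops working. The fact fails for XOS rewards, the next class in the complement-free hierarchy.

\begin{example}\label{ex:intro}
There are $N\ge2$ workers with positive costs, and each adds $1/N$ to the success probability. In this additive instance, fairness forces any two shares to be within a factor $1-1/N$ of each other. Now hire a costless fallback agent who succeeds alone with probability $1/N$, and let the success probability be the larger of hers and the workers'. If only she works, no single worker can raise the success probability, so this is an equilibrium after every swap. Measured against it, every feasible contract on the whole team with shares within a factor $N-1$ is fair.
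\end{example}

Beyond submodularity, then, fair contracts can be very unequal, and it matters which equilibrium follows a swap. \citet{CCL} leave general rewards as their concluding open direction and suggest optimistic selection, pessimistic selection and mixed equilibria as ways to approach it. We resolve the approximation question for XOS rewards under each of these.

\subsection{Model}

We study four selection rules. The equilibrium after a swap may be required to be envy-free for \emph{some} choice (the definition of \citealp{CCL}), for the choice that is \emph{worst} for the principal, for the choice that is \emph{best} for her, or for \emph{every} choice. We call the first two rules \emph{lenient} and the last two \emph{strict}.

To separate real effects from effects of exact indifference, we also consider contracts with \emph{margin} $\delta$. Under such a contract every agent would still work if her share were cut by a $\delta$ fraction. The case $\delta=0$ is the original problem.

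\subsection{Our Results}

For $D\ge1$ let $\Lambda(D)\ge1$ solve $\Lambda^\Lambda=D$, so that $\Lambda(D)=(1+o(1))\ln D/\ln\ln D$. With $n$ agents and margin $\delta\in[0,1/4]$, put
\begin{equation}\label{eq:D}
\bar\delta=\max\{\delta,1/n\},\qquad
D=\begin{cases}1/\bar\delta&\text{under a strict rule},\\ \sqrt{n/\bar\delta}&\text{under a lenient rule}.\end{cases}
\end{equation}

\medskip\noindent\textbf{Theorem 1 (Theorems~\ref{thm:alg} and~\ref{thm:hard}).} {\it For XOS rewards and every $\eps>0$, optimal fair revenue can be approximated within $(1+\eps)\Lambda(D)+O_\eps(1)$ in polynomial time with value and demand queries. A ratio of $(1-\eps)\Lambda(D)-O_\eps(1)$ needs $2^{n^{\Omega(1)}}$ queries, and is NP-hard even when the clauses of the reward are listed explicitly. The same two bounds hold for the worst-case gap between fair and equal-pay contracts.}

\medskip\noindent\textbf{Theorem 2 (Theorems~\ref{thm:alg} and~\ref{thm:mixed}).} {\it If agents may mix, then under every rule the best ratio achievable with polynomially many queries is $(1\pm o(1))\Lambda(n)$, already for submodular rewards. This is also the worst-case gap to equal pay.}

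\begin{center}
\begin{tabular}{llc}
\toprule
Rewards and equilibria & Rule and margin & Best ratio\\
\midrule
Submodular, pure & any rule, $\delta=0$ & $O(1)$ \citep{CCL}\\
XOS, pure & any rule, $\delta=0$ & $\sim\ln n/\ln\ln n$\\
XOS, pure & lenient, fixed $\delta>0$ & $\sim\frac12\ln n/\ln\ln n$\\
XOS, pure & strict, fixed $\delta>0$ & $\sim\ln(1/\delta)/\ln\ln(1/\delta)$ as $\delta\to0$\\
Submodular or XOS, mixed & any rule, $\delta=0$ & $\sim\ln n/\ln\ln n$\\
\bottomrule
\end{tabular}
\end{center}

For XOS rewards, both unconstrained contracts \citep{DEFK23} and equal-pay contracts \citep{FGPS} have constant approximations. Fairness lies between these two requirements, yet it is harder than both. Fair contracts can earn far more than equal pay, but in the worst case no efficient algorithm can capture this advantage, even in the leading constant.

There is also a positive message. Under a strict rule and any fixed margin, an approximate minimum wage holds for all XOS rewards (Theorem~\ref{thm:wage}) and gives a constant approximation. We do not improve the constant for submodular rewards with pure equilibria.

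\subsection{Our Techniques}

\noindent{\bf Fairness limits pay dispersion.} A low-paid agent accepts her share only if taking a higher one would destroy most of the reward. With margin $\delta$, some equilibrium after a swap keeps a $\delta$ fraction of the other agents' contribution, and every equilibrium keeps a $\delta$ fraction of the largest contribution among them. These two facts give the two values of $D$. Shares that span a factor $D$ can be split into about $\Lambda(D)$ groups, each of which is cheap to hire at a common share.

\smallskip\noindent{\bf Hiding the collapse.} The hard instances contain about $\Lambda(D)$ blocks of agents at different pay scales. A contract with nearly equal shares can use only one block. We add agents of negligible value, and hiring exactly the right subset of them, a \emph{key}, makes the team collapse after every unequal swap. The key changes rewards very little, but it decides whether all blocks can be hired fairly. It can encode a satisfying assignment or be hidden from queries.

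\smallskip\noindent{\bf Mixed equilibria.} With submodular rewards, one agent's departure encourages the others to work. We turn this into a collapse by adding a spoiler who is indifferent before the swap. Any departure makes her work for sure, and her effort drives the rest of the team out.

\subsection{Related Work}

\paragraph{Fair and equal-pay contracts.} The swap test of \citet{CCL} builds on \citet{Velez}. The closest other work is by \citet{FGPS}. They show that the price of equality, the worst-case ratio of unconstrained to equal-pay revenue, is $\Theta(\log n/\log\log n)$ for XOS rewards. With their equal-pay algorithm, this already gives an $O(\log n/\log\log n)$ approximation for our problem with pure equilibria and $\delta=0$. Our grouping lemma adapts their bucketing and AM--GM argument, and our blocks play the role of their additive lower-bound instance. The hardness results, the leading constants and the bounds for positive margins are new. \citet{DLS} also study the loss from equal and nearly equal pay.

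\paragraph{Team contracts.} Selecting a team by prices and then pruning it goes back to \citet{DEFK23}, whose constants for submodular rewards were improved by \citet{FSS}. The potential argument in Lemma~\ref{lem:pot} is standard \citep{DEFK25}. For unconstrained XOS contracts, mixing gains only a constant factor \citep{DEFKlift}, in contrast with Theorem~2. For subadditive rewards, \citet{EFMS} obtain an $O(\sqrt n)$ approximation using equal pay, which matches the lower bound of \citet{DEFK23}. Our submodular lower bound hides a random set behind a cardinality term, in the manner of \citet{SF}.

\section{Model}

There are $n$ agents with effort costs $c_i\ge0$ and a monotone reward function $f$ with $f(\emptyset)=0$. Scaling $f$ and all costs together changes neither equilibria nor ratios, so we do not insist on $f\le1$. Write $f(i\mid T)=f(T\cup\{i\})-f(T\setminus\{i\})$ and $a(T)=\sum_{i\in T}a_i$.

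The function $f$ is \emph{XOS} if it is a maximum of nonnegative additive functions, called \emph{clauses}. Submodular functions are XOS, and XOS functions are subadditive. A clause $a$ \emph{supports} $T$ if $a(T)=f(T)$. In that case
\begin{equation}\label{eq:clause}
f(i\mid T)\le a_i\quad(i\in T),\qquad f(i\mid T)\ge a_i\quad(i\notin T).
\end{equation}
A value query returns $f(T)$. A demand query at prices $q$ returns a maximizer of $f(T)-q(T)$, with ties broken by a fixed order.

\paragraph{Team contracts.} A contract $(S,\alpha)$ hires a team $S$ at shares $\alpha_i\ge0$. If $E\subseteq S$ works, member $i$ gets utility $\alpha_if(E)-c_i\ind{i\in E}$. As in \citet{CCL}, indifferent agents work, so $E$ is an \emph{equilibrium} if
\[
\alpha_if(i\mid E)\ge c_i\quad(i\in E),\qquad \alpha_if(i\mid E)<c_i\quad(i\in S\setminus E).
\]
The contract is \emph{feasible} if $S$ is an equilibrium, and its revenue is then $(1-\alpha(S))f(S)$. It has \emph{margin} $\delta$ if $(1-\delta)\alpha_if(i\mid S)\ge c_i$ for all $i\in S$. We only consider contracts with $\alpha(S)\le1$. A contract is \emph{non-discriminatory}, or equal-pay, if all its shares are equal.

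\begin{lemma}\label{lem:pot}
Given $(S,\alpha)$, let $q_i=c_i/\alpha_i$, with $q_i=0$ if $c_i=0$. An inclusion-maximal maximizer of $f(E)-q(E)$ over $E\subseteq S$ is an equilibrium.
\end{lemma}
\begin{proof}
Optimality gives $f(i\mid E)\ge q_i$ for $i\in E$. Maximality gives $f(i\mid E)<q_i$ for $i\in S\setminus E$.
\end{proof}

\paragraph{Fair contracts.} Take a feasible contract and two members with $\alpha_i<\alpha_j$, and exchange their shares. A set $E\subseteq S$ is \emph{envy-free} for this swap if neither $i$ nor $j$ has higher utility at $E$ under the new shares than at $S$ under the old ones.

\begin{definition}[Fair Team Contracts]
A feasible contract is fair under the \emph{existential}, \emph{pessimistic}, \emph{optimistic} or \emph{universal} rule if, after every such swap, respectively some equilibrium, an equilibrium minimizing $f$, an equilibrium maximizing $f$, or every equilibrium is envy-free. The first two rules are \emph{lenient} and the last two are \emph{strict}.
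\end{definition}

Universal fairness implies the other three notions, and each notion implies existential fairness. We let $\OPT$ be the largest revenue of a fair contract with margin $\delta$, for the rule under discussion.

In a feasible contract, member $x$ has utility at least $\alpha_xf(S\setminus\{x\})$, so no $E\subseteq S$ is better for her at the same share. This is why pairs with equal shares need no test, and why feasible non-discriminatory contracts are fair under every rule. The same bound gives the second of the following two implications, and the first is immediate from the utility of $i$:
\begin{align}
E\text{ is envy-free}&\ \Longrightarrow\ \alpha_jf(E)\le\alpha_if(S),\label{eq:nec}\\
\alpha_jf(E)\le\alpha_i\min_{x\in S}f(S\setminus\{x\})&\ \Longrightarrow\ E\text{ is envy-free}.\label{eq:suf}
\end{align}

\paragraph{Mixed equilibria.} In the mixed model a contract comes with a mixed Nash equilibrium, in which member $i$ works independently with probability $p_i$. Utilities and revenue are expectations, and no tie-breaking is imposed. Swaps of unequal shares are tested against the mixed equilibria of the new game, under any of the four rules.

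\section{Properties of Fair Contracts}

The following theorem replaces the minimum-share characterization of \citet{CCL}.

\begin{theorem}[Approximate Minimum Share]\label{thm:wage}
Let $f$ be XOS, let $(S,\alpha)$ be fair with margin $\delta$, and let $a$ support $S$. If $i,j\in S$ and $\alpha_i<\alpha_j$, then
\begin{enumerate}
\item[(a)] $\alpha_if(S)\ge\delta\,\alpha_j\,(f(S)-a_j)$ under a strict rule;
\item[(b)] $\alpha_if(S)\ge\delta\,\alpha_j\max_{x\in S\setminus\{j\}}a_x$ under every rule.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $q$ be the prices of Lemma~\ref{lem:pot} after the swap. Only the share of $j$ falls. Hence the margin and \eqref{eq:clause} give $q_x\le(1-\delta)a_x$ for all $x\in S\setminus\{j\}$.

(a) We have $f(S\setminus\{j\})-q(S\setminus\{j\})\ge\delta\,a(S\setminus\{j\})$. By Lemma~\ref{lem:pot}, some equilibrium has reward at least $\delta(f(S)-a_j)$. So does the envy-free optimistic equilibrium, and \eqref{eq:nec} applies.

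(b) Let $E$ be an envy-free equilibrium and let $x\ne j$. If $x\in E$, then $f(E)\ge a_x$. Otherwise $f(E)=f(E\cup\{x\})-f(x\mid E)\ge a_x-q_x\ge\delta a_x$. Again \eqref{eq:nec} applies.
\end{proof}

Fix $\beta\in(0,1/2]$ and call $\tilde\alpha_i=\max\{\alpha_i,\beta/n\}$ the \emph{effective share} of $i$.

\begin{lemma}\label{lem:disp}
In the setting of Theorem~\ref{thm:wage}, suppose $f(S)>0$. There are $j\in S$ and $Z\subseteq S\setminus\{j\}$ such that $a(Z)+a_j\ge(1-\beta)f(S)$ and the effective shares in $Z$ are within a factor $D/\beta^2$ of each other.
\end{lemma}
\begin{proof}
If $\delta\le1/n$, then $D=n$ and all effective shares lie in $[\beta/n,1]$. Take any $j$ and $Z=S\setminus\{j\}$. Now let $\delta>1/n$.

Under a strict rule, let $j$ maximize $a_j$ and take $Z=S\setminus\{j\}$. Every $x\in Z$ has $a_x\le f(S)/2$. By Theorem~\ref{thm:wage}(a), the shares in $Z$ are within a factor $2/\delta=2D$.

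Under a lenient rule, let $j$ have the largest share and put $A=\max_{x\in S\setminus\{j\}}a_x/f(S)$. If $A\ge D/n$, then by Theorem~\ref{thm:wage}(b) all shares are within a factor $n/(\delta D)=D$, and we take $Z=S\setminus\{j\}$. Otherwise take $Z=\{x\in S\setminus\{j\}:\alpha_x\le D/(\beta n)\}$. This discards at most $\beta n/D$ agents, each with $a_x<f(S)D/n$. The effective shares in $Z$ lie in $[\beta/n,D/(\beta n)]$.
\end{proof}

\citet{CCL} note that even testing fairness may be difficult for XOS rewards. For explicit rewards the test is easy, so the hardness in Section~\ref{sec:hard} comes from choosing the team.

\begin{proposition}
If $f$ is given as a list of clauses, fairness under each rule can be tested in polynomial time.
\end{proposition}
\begin{proof}
Suppose $E$ is an equilibrium for shares $\hat\alpha$ and $a$ supports $E$. By \eqref{eq:clause}, $E=\{x\in S:\hat\alpha_xa_x\ge c_x\}$. Each swap therefore has at most one equilibrium per clause, and all can be listed.
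\end{proof}

\section{An Optimal Non-discriminatory Algorithm}

\begin{theorem}\label{thm:alg}
For every $\eps>0$ there are a constant $C$ and a deterministic polynomial-time algorithm with the following guarantees. Given $\delta\in[0,1/4]$ and value and demand oracles for an XOS function, it returns a non-discriminatory contract with margin $\delta$.
\begin{enumerate}
\item[(a)] Under every rule, its revenue is at least $\OPT/((1+\eps)\Lambda(D)+C)$.
\item[(b)] For $\delta=0$, its revenue is within a factor $(1+\eps)\Lambda(n)+C$ of the revenue of any contract, fair or not, at any mixed equilibrium.
\end{enumerate}
For submodular rewards, value queries suffice.
\end{theorem}

\paragraph{The algorithm.} Assume $\eps\le1/16$ and put $\beta=\eps^4$. The algorithm returns the best of the empty contract and the following candidates. The first candidates hire a single agent $i$ at share $c_i/((1-\delta)f(\{i\}))$. Let $V\ge0$ be the best revenue found so far. If $V>0$, then for every $K\in\{1,\dots,n\}$ and every $v=V(1+\eps)^r\le2nV$ with $r=0,1,\dots$, do the following.
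\begin{enumerate}
\item Set $q_i=\eps Kc_i/\beta+\eps v/K$ and $K'=\lceil K/\eps\rceil$.
\item Let $T$ be a demand set at prices $q$. If $|T|>K'$, keep any $K'$ of its members.
\item While some $i\in T$ has $f(i\mid T)<\eps q_i$, remove it.
\item Add the candidate that hires $T$ at the common share $2\eps^2/K$.
\end{enumerate}
For submodular $f$, Step 2 may instead start from $T=\emptyset$ and add agents with $f(i\mid T)\ge q_i$ until none remains or $|T|=K'$.

After Step 3, each member satisfies $(2\eps^2/K)f(i\mid T)\ge2c_i$, so the candidate has margin $\delta$. Its total share is at most $2\eps^2K'/K\le4\eps$.

\paragraph{The benchmark.} Fix a benchmark contract $(S,\alpha)$ with positive revenue. In part (a) it is an optimal fair contract. In part (b) it is arbitrary and comes with a mixed equilibrium $p$. Let $W$ be the random set of working agents, let $a^W$ support $W$, and put $v_i=\E[a^W_i\ind{i\in W}]$. Write $v(H)=\sum_{i\in H}v_i$. Then
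\begin{equation}\label{eq:bench}
v(S)=\E f(W),\qquad \E f(W\cap H)\ge v(H)\quad(H\subseteq S),\qquad p_ic_i\le\alpha_iv_i .
\end{equation}
The last inequality combines the incentive constraint of $i$, independence and \eqref{eq:clause}. If $p_i>0$, subadditivity gives $c_i\le(1-\delta)\alpha_if(\{i\})$. Since $v_i\le f(\{i\})$, and $v_i=0$ when $p_i=0$, we get
\begin{equation}\label{eq:single}
V\ge(1-\alpha_i)v_i\qquad\text{for all }i\in S.
\end{equation}
Call $H\subseteq S$ a \emph{group} if, for some $K\in\{1,\dots,n\}$, it has at most $K$ members and their shares are at most $\beta/K$.

\begin{lemma}\label{lem:group}
For every group $H$, the algorithm earns at least $(1-8\eps)v(H)$.
\end{lemma}
\begin{proof}
We may assume $v(H)>V$. By \eqref{eq:single}, $v(H)\le2nV$. Consider the iteration with the group's $K$ and with $v\le v(H)\le(1+\eps)v$. By \eqref{eq:bench},
\[
\E[f(W\cap H)-q(W\cap H)]\ge v(H)-\eps v(H)-\eps v\ge(1-2\eps)v .
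\]
We claim that after Step 2 both $f(T)\ge q(T)$ and $f(T)\ge(1-2\eps)v$ hold.

If $T$ is a subset of a demand set $T_0$, then $f(T)\ge f(T_0)-f(T_0\setminus T)\ge q(T)$. In the submodular variant, $f(T)\ge q(T)$ holds by construction. If $|T|=K'$, this gives $f(T)\ge K'\eps v/K\ge v$. If $|T|<K'$, then $f(T)\ge f(U)-q(U)$ for every $U$. Indeed, either $T$ is a demand set, or $f$ is submodular and all outside agents have $f(i\mid T)<q_i$. Taking $U=W\cap H$ and expectations proves the claim.

Step 3 loses at most $\eps q(T)\le\eps f(T)$. The revenue is thus at least $(1-4\eps)(1-\eps)(1-2\eps)v\ge(1-8\eps)v(H)$.
\end{proof}

\begin{lemma}\label{lem:partition}
If the effective shares in $Z\subseteq S$ are within a factor $D/\beta^2$, then $Z$ can be partitioned into at most $(1+\eps)\Lambda(D)+O_\eps(1)$ singletons and groups.
\end{lemma}
\begin{proof}
The effective shares sum to at most $2$. Make a singleton of each of the at most $2/\beta$ agents with $\tilde\alpha_i>\beta$. Sort the others by decreasing effective share. Repeatedly, if the largest remaining effective share is $b$, form a group from the next $\lfloor\beta/b\rfloor\le n$ agents, or from all if fewer remain.

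Suppose this gives $M+1$ groups with leading effective shares $b_1\ge\dots\ge b_{M+1}$. For $r\le M$, group $r$ has at least $\beta/(2b_r)$ members, each with effective share at least $b_{r+1}$. Hence $\sum_{r\le M}b_{r+1}/b_r\le4/\beta$. The product of these $M$ ratios is at least $\beta^2/D$, so the AM--GM inequality gives $\beta^2(\beta M/4)^M\le D$. Once $M$ exceeds a constant depending on $\eps$, the left side is at least $(M/(1+\eps))^{M/(1+\eps)}$. Thus $M\le(1+\eps)\Lambda(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
In part (a), $v_i=a_i$ for a clause $a$ supporting $S$. Take $Z$ and $j$ from Lemma~\ref{lem:disp}, partition $Z$ by Lemma~\ref{lem:partition}, and add the singleton $\{j\}$. In part (b), partition $Z=S$, using $D=n$.

In both cases there are at most $(1+\eps)\Lambda(D)+O_\eps(1)$ parts, and their $v$-values sum to at least $(1-\beta)\E f(W)$. By \eqref{eq:single} and Lemma~\ref{lem:group}, the algorithm earns at least $(1-8\eps)(1-\alpha(S))v(H)$ for each part $H$. Averaging over the parts and rescaling $\eps$ completes the proof.
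\end{proof}

\section{Hardness for XOS Rewards}\label{sec:hard}

\begin{theorem}\label{thm:hard}
For every $\eps>0$ there are $C,\gamma>0$ such that the following holds under each rule and for $\delta\in[0,1/4]$. Put $\rho=(1-\eps)\Lambda(D)-C$ and suppose $\rho\ge1$.
\begin{enumerate}
\item[(a)] On some XOS instance, $\OPT$ is more than $\rho$ times the revenue of every non-discriminatory contract.
\item[(b)] No randomized algorithm that makes at most $2^{n^\gamma}$ value and demand queries and returns a fair contract earns $\OPT/\rho$ in expectation on all XOS instances.
\item[(c)] If $\delta=\delta(n)$ is computable in polynomial time and $\rho\ge1$ for all large $n$, then approximating $\OPT$ within $\rho$ is NP-hard for explicit lists of clauses.
\end{enumerate}
\end{theorem}

\subsection{Blocks at Different Pay Scales}\label{sec:blocks}

Fix $\eps\in(0,1/8)$. We prove the bound $(1-4\eps)\Lambda(D)-1$, which suffices after rescaling $\eps$. By the choice of $C$ we may assume that $D$, and hence $n\ge D$, is large in terms of $\eps$. Set
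\[
s=\lceil9/\eps\rceil,\quad k=\lfloor(1-3\eps)\Lambda(D)\rfloor,\quad g=ks^2,\quad G=g^k,\quad t=\lfloor n/(4G)\rfloor,\quad m=\lfloor n^\eps\rfloor.
\]
For large $D$ we have $G\le D^{1-2\eps}$ and $t\ge n/(8G)\ge n^{2\eps}/8\ge m$.

The set $R$ of \emph{regular} agents consists of blocks $R_1,\dots,R_k$. Block $R_\ell$ has $tg^\ell$ agents, each of weight $a_x=1/(ktg^\ell)$. Thus $a(R_\ell)=1/k$, $a(R)=1$ and $|R|\le n/2$. The largest weight is $a^+=1/(ktg)$, and the smallest is $a^-=1/(ktG)\ge a^+/G$. Each instance below is padded to $n$ agents with agents of positive cost who never affect the reward.

\begin{lemma}\label{lem:flat}
Suppose the shares of $X\subseteq R$ sum to at most $1$, are within a factor $2$ of each other, and satisfy $\alpha_x\ge a_x/(2s)$. Then $a(X)\le(1+4/s)/k$.
\end{lemma}
\begin{proof}
Let $b$ be the weight in the first block that meets $X$. Every share in $X$ is at least $b/(4s)$, so $|X|\le4s/b$. That block contributes at most $1/k$. The later blocks contribute at most $(4s/b)(b/g)=4/(ks)$.
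\end{proof}

\subsection{The Construction}

Regular agent $x$ has cost $c_x=a_x^2/s$. We add an \emph{anchor} and a pool $Q$ of $2m$ agents, all with zero cost. When hired, these agents work in every equilibrium. A set of working agents is written $(X,o,Y)$, where $X\subseteq R$, $Y\subseteq Q$, and $o\in\{0,1\}$ indicates the anchor.

Let $d=4\bar\delta\le1$. We define a stable reward $h_0$ and a fragile reward $h$. For a strict rule, put $\Delta=da^+$ and
\begin{align*}
h_0(X,o)&=\max\{(1+d)a(X),\ a(X)+do\},\\
h(X,o)&=\max\Big\{(1+d)a(X),\ \max_{j\in R}\big[a(X\setminus\{j\})+d(1-a_j)o\big]\Big\}.
\end{align*}
For a lenient rule, put $\Delta=2da^+$ and
\[
h_0(X,o)=(1+d)a(X)+\Delta o,\qquad h(X,o)=\max\{(1+d)a(X),\ a(X)+\Delta o\}.
\]
In both cases let $\zeta=h_0(\emptyset,1)+10m\Delta$. For large $D$,
\begin{equation}\label{eq:zeta}
\zeta\le1/(4G).
\end{equation}
In the strict case this holds because $d=4/D$ and $ma^+\le1$, so that $\zeta\le44/D$. In the lenient case $d=4n/D^2$ and $a^+\le8G/n$, so $\zeta\le11m\Delta\le704mG/D^2$. Then \eqref{eq:zeta} follows from $D^2/G^2\ge D^{4\eps}\ge n^{2\eps}$.

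\begin{lemma}\label{lem:h}
In both cases:
\begin{enumerate}
\item[(i)] $h\le h_0\le h+\Delta$.
\item[(ii)] For fixed $o$, $h_0(X,o)=\kappa\,a(X)+h_0(\emptyset,o)$ with $\kappa\in\{1,1+d\}$.
\item[(iii)] $h(R,1)=1+d$ and $h(R\setminus\{x\},1)=(1+d)(1-a_x)$.
\end{enumerate}
In the strict case, $h(X,1)-h(X\setminus\{x\},1)\le a_x$ whenever $x\in X\subsetneq R$. In the lenient case, $h(X,1)=a(X)+\Delta$ whenever $|X|\le2$.
\end{lemma}
\begin{proof}
In the lenient case everything follows by comparing $d\,a(X)$ with $\Delta=2da^+$.

In the strict case, $h(X,0)=h_0(X,0)=(1+d)a(X)$, $h_0(X,1)=a(X)+d$ and $h(R,1)=1+d$. For $X\subsetneq R$ let $\mu(X)=\min_{j\in R\setminus X}a_j$. We claim that
\[
h(X,1)=a(X)+d(1-\mu(X)).
\]
The right side is the best of the terms with $j\notin X$. It is at least $(1+d)a(X)$ because $a(X)\le1-\mu(X)$. A term with $j\in X$ is at most $a(X)+d-a^-$. This is at most $a(X)+d-da^+$, because $d\le1/G$ by \eqref{eq:zeta}. The claim follows and gives (i)--(iii). The bound on marginals follows from $\mu(X\setminus\{x\})\le\mu(X)$.
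\end{proof}

Some of the $m$-element subsets of $Q$ are declared \emph{keys}. A \emph{lock} is an XOS function $u(Y)=2\Delta|Y|+\sigma(Y)$ on $Q$ such that $\sigma(Y)=0$ if $Y$ is empty or a key, and $2\Delta\le\sigma(Y)\le6\Delta$ otherwise. Given a lock, the reward is
\[
f(X,o,Y)=\max\big\{h(X,o)+(2+\tfrac1m)\Delta|Y|,\ \ h_0(X,o)+u(Y)\big\}.
\]
Sums and maxima of XOS functions are XOS, so $f$ is XOS. If $Y$ is not a key, then $\sigma(Y)\ge\Delta|Y|/m$. Hence Lemma~\ref{lem:h}(i) gives
\begin{equation}\label{eq:switch}
f(X,o,Y)=\begin{cases}h(X,o)+(2m+1)\Delta&\text{if $Y$ is a key},\\ h_0(X,o)+u(Y)&\text{otherwise.}\end{cases}
\end{equation}
In particular $a(X)\le f(X,o,Y)\le(1+d)a(X)+\zeta\le3$. Every clause gives a regular agent $x$ a coefficient of at most $2a_x$, so her marginal never exceeds $2a_x$.

\begin{lemma}\label{lem:yes}
If a key exists, then $\OPT\ge(1+d)(1-2/s)$.
\end{lemma}
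\begin{proof}
Hire $R$, the anchor and a key. For the zero-cost members define $a_x=a^-$. Pay every member $\alpha_x=\theta a_x/s$, where $\theta=1/(1+d/2)<1$. The shares sum to at most $(1+(m+1)a^-)/s\le2/s$, and the reward is at least $1+d$. By Lemma~\ref{lem:h}(iii), a regular agent has marginal $(1+d)a_x$. The margin is at least $\delta$ because $(1-d/4)(1+d)\ge1+d/2$.

Swap two shares $\alpha_i<\alpha_j$. Then $j$ is regular and $\alpha_j\ge g\alpha_i$. The zero-cost members keep working, so the first case of \eqref{eq:switch} applies. A regular agent $x\ne i$ now has a share of at most $\theta a_x/s$. She therefore refuses to work whenever her marginal is at most $a_x$.

In the strict case, let $X$ be the regular workers in any equilibrium. Agent $j$ has a share below $a_j/(gs)$ and a marginal of at most $2a_j$, so $j\notin X$. Thus $X\subsetneq R$, and Lemma~\ref{lem:h} gives $X\subseteq\{i\}$.

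In the lenient case, $X=\{i\}\cap R$ gives an equilibrium. At this set every regular agent $x$ has marginal exactly $a_x$. If $i$ is regular she works, because her new share is at least $g\theta a_i/s\ge a_i/s$. All other regular agents refuse.

So every equilibrium in the strict case, and every reward-minimizing equilibrium in the lenient case, has reward $f(E)\le a_i+\zeta$. By \eqref{eq:zeta},
\[
\alpha_jf(E)\le\frac{\theta a^+}{s}\Big(a_i+\frac1{4G}\Big)\le\frac\theta s\cdot\frac{a_i+a^-}4\le\frac{\alpha_i}2 .
\]
Removing one member from the team leaves reward at least $1-a^+\ge1/2$. Hence $E$ is envy-free by \eqref{eq:suf}.
\end{proof}

\begin{lemma}\label{lem:no}
Let $(S,\alpha)$ be feasible, with any margin. Suppose that it is non-discriminatory, or that it is fair under some rule and $S\cap Q$ is not a key. Then its revenue is at most $(1+d)(1+5/s)/k$.
\end{lemma}
\begin{proof}
Let $X=S\cap R$. Since $\zeta\le1/(ks)$, it suffices to show $a(X)\le(1+4/s)/k$, and we may assume $a(X)\ge1/k$. Feasibility gives $\alpha_x\ge c_x/(2a_x)=a_x/(2s)$ for $x\in X$. By Lemma~\ref{lem:flat}, it remains to show that the shares in $X$ are within a factor $2$. This is trivial for equal pay.

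Otherwise, swap $i,j\in X$ with $\alpha_i<\alpha_j$. The zero-cost members keep working. By \eqref{eq:switch} and Lemma~\ref{lem:h}(ii), each regular agent has the same marginal whichever other regular agents work. So all members other than $j$ work in every equilibrium $E$. Thus $f(E)\ge f(S)-2a^+\ge f(S)/2$, and \eqref{eq:nec} gives $\alpha_i\ge\alpha_j/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

\paragraph{A hidden key.} Choose a uniformly random $m$-subset $Y^*\subseteq Q$ as the only key, and let $\sigma(Y)=2\Delta\ind{Y\notin\{\emptyset,Y^*\}}$. We check that $u$ is XOS. The clause $Z\mapsto2\Delta|Z|$ supports $\emptyset$ and $Y^*$. For any other $Y$, pick $y\in Y$, outside $Y^*$ if possible, and use the clause $Z\mapsto2\Delta(|Z\cap Y|+\ind{y\in Z})$. It equals $u$ at $Y$ and is clearly at most $u$ at every $Z\ne Y^*$. At $Z=Y^*$ it is at most $2\Delta m$, because either $y\notin Y^*$ or $Y\subsetneq Y^*$. Lemmas~\ref{lem:yes} and~\ref{lem:no} now give a gap of at least $(1-7/s)k$, which proves (a).

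For (b), let $f^\circ$ be the reward with no key, that is, with $\sigma(Y)=2\Delta\ind{Y\ne\emptyset}$. Then $f\le f^\circ$, with equality unless $Y=Y^*$. A value query therefore has the same answer under $f$ and $f^\circ$ unless the queried set meets $Q$ exactly in $Y^*$. The same holds for a demand query unless its answer under $f^\circ$ meets $Q$ exactly in $Y^*$.

Fix the random bits of an algorithm that makes at most $2^{m/2}$ queries, and run it on $f^\circ$. Since $\binom{2m}m\ge2^m$, the probability that one of these sets, or the output team, meets $Q$ exactly in $Y^*$ is at most $2^{1-m/2}$. Otherwise the run on $f$ is identical, and Lemma~\ref{lem:no} applies to its output. The expected revenue is thus at most $(1+d)(1+6/s)/k$ for large $n$. By Lemma~\ref{lem:yes}, the ratio on some instance is at least $(1-8/s)k>(1-4\eps)\Lambda(D)-1$.

\paragraph{NP-hardness.} We reduce from positive 1-in-3-SAT, which is NP-complete \citep[problem LO4]{GJ}. The input is a nonempty family of triples of Boolean variables. The question is whether some assignment makes exactly one variable of each triple true. Choose $n$ polynomially large and add unused variables so that there are $m=\lfloor n^\eps\rfloor$ of them. The pool $Q$ has two agents $y_v,\bar y_v$ for each variable $v$.

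Consider the additive functions $L_v(Y)=|Y\cap\{y_v,\bar y_v\}|$ for variables $v$, and $L_\tau(Y)=|Y\cap\{y_v:v\in\tau\}|$ for triples $\tau$. Let $L$ and $L'$ range over all of them, and put
\[
\sigma(Y)=2\Delta\max_{L,L'}\big(L(Y)-L'(Y)\big).
\]
Then $u$ is the maximum of the nonnegative additive functions $2\Delta(|Y|+L(Y)-L'(Y))$. Also $\sigma(Y)\in\{0,2\Delta,4\Delta,6\Delta\}$, and $\sigma(Y)=0$ exactly when all the functions $L$ agree at $Y$. Their common value is at most $2$. The value $0$ means $Y=\emptyset$. The value $2$ is impossible, since it forces $Y=Q$ and $L_\tau(Y)=3$. The value $1$ means that $Y$ has $m$ elements and encodes a solution.

So $u$ is a lock whose keys are the solutions, and $f$ has polynomially many clauses. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, $\OPT\ge(1+d)(1-2/s)$ if a solution exists, and $\OPT\le(1+d)(1+5/s)/k$ otherwise. This proves (c).\qed

\begin{corollary}
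For additive, submodular and XOS rewards, the worst-case ratio of unconstrained revenue to fair revenue is $(1\pm o(1))\ln n/\ln\ln n$ under every rule. The same holds for the ratio to equal-pay revenue.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:alg}(b). For the lower bound take $D=n$ and the additive reward $a$ on $R$, with costs $a_x^2/s$. The shares $a_x/s$ earn $1-1/s$. The proof of Lemma~\ref{lem:no} bounds every fair contract by $(1+4/s)/k$.
\end{proof}

\section{Mixed Equilibria}

Theorem~\ref{thm:alg}(b) gives the ratio $(1+o(1))\Lambda(n)$ in the mixed model. We show that this is optimal even for submodular rewards.

\begin{theorem}\label{thm:mixed}
For every $\eps>0$ there is $\gamma>0$ such that the following holds in the mixed model, under every rule and for all large $n$. No randomized algorithm that makes at most $2^{n^\gamma}$ value and demand queries and returns a fair contract achieves the ratio $(1-\eps)\Lambda(n)$ on all monotone submodular instances. Moreover, on some such instance a fair contract earns at least $(1-\eps)\Lambda(n)$ times as much as every non-discriminatory contract.
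\end{theorem}

\paragraph{The construction.} Use the blocks of Section~\ref{sec:blocks} with $D=n$. Add a pool $Q$ of $\lfloor n/4\rfloor$ agents and one \emph{spoiler}, whose effort is indicated by $z\in\{0,1\}$. Let $Y^*$ be a uniformly random $2m$-subset of $Q$. Put
\[
B=2s/a^+=2ktgs,\qquad w=a^-/n,\qquad \xi=w/(4n^2),\qquad \eta=\xi/n.
\]
For large $n$ we have $2m\le B\le|Q|/16$. Define
\begin{gather*}
\pi(Y)=\max\{0,\ |Y\cap Y^*|-m,\ |Y|-B\},\\
f(X,Y,z)=a(X)-\eta\sum_{\ell=1}^k\binom{|X\cap R_\ell|}2+w(|Y|+z)-\xi\,z\,|X|\,\pi(Y).
\end{gather*}

\begin{lemma}\label{lem:sub}
The function $f$ is monotone and submodular. A regular agent $x$ has marginals in $[(1-1/n)a_x,a_x]$. Pool agents and the spoiler have marginals in $[3w/4,w]$.
\end{lemma}
\begin{proof}
Adding an agent to $Y$ raises $\pi$ by $0$ or $1$. An agent of $Y^*$ raises it exactly when $|Y\cap Y^*|\ge m$ or $|Y|\ge B$. Any other pool agent raises it exactly when $|Y|\ge B$ and $|Y\setminus Y^*|\ge B-m$. Both conditions persist as $Y$ grows, so $\pi$ is supermodular.

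A product of nonnegative monotone supermodular functions $\phi,\psi$ is supermodular, since the marginal of $e\notin T$ is $\phi(T\cup\{e\})\psi(e\mid T)+\psi(T)\phi(e\mid T)$. Hence both subtracted terms in $f$ are supermodular. The bounds on marginals follow from $|X|\le n$ and $\pi(Y)\le n$.
\end{proof}

In particular $(1-1/n)a(X)\le f(X,Y,z)\le a(X)+a^-$. Define target shares and costs, which do not depend on $Y^*$, as follows:
\begin{align*}
r_x&=a_x/s,& c_x&=r_x\big(a_x-\eta(|R_\ell|-1)-\xi m/2\big)&&\text{for }x\in R_\ell,\\
r_y&=a^+/s,& c_y&=r_yw/2&&\text{for }y\in Q,\\
r_z&=a^-/s,& c_z&=r_z(w-\xi|R|m)&&\text{for the spoiler.}
\end{align*}
Each of these agents $e$ satisfies $c_e\ge r_ef(\{e\})/2$.

\begin{lemma}\label{lem:mixyes}
Some contract is fair under every rule and earns at least $1-3/s$.
\end{lemma}
\begin{proof}
Hire $R$, $Y^*$ and the spoiler at their target shares, which sum to at most $2/s$. Let the spoiler work with probability $1/2$ and everyone else for sure. Since $\pi(Y^*)=m$, the regular agents and the spoiler are indifferent, and the pool agents strictly prefer to work. So this is an equilibrium, with revenue at least $(1-2/s)(1-1/n)\ge1-3/s$. Each member could shirk and leave reward at least $1/2$, so her utility is at least half her share.

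Swap $\alpha_i<\alpha_j$ and consider any mixed equilibrium of the new game. Pool agents have the largest share and the spoiler the smallest, so $i\notin Q$ and $j\in R\cup Y^*$. We determine the agents' actions in four steps.
\begin{enumerate}
\item The share of $j$ has fallen by a factor of at least $g>2$. She never works.
\item Every agent of $Y^*\setminus\{j\}$ keeps her share and works for sure.
\item Because $j$ is absent, $|X|\pi(Y)<|R|m$ in every outcome. The spoiler's share is at least $r_z$, so she works for sure.
\item A regular agent $x\notin\{i,j\}$ now has marginal at most $a_x-\xi(m-1)$. This is less than $c_x/r_x$, because $\eta|R|\le\xi/2$ and $m\ge4$. She never works.
\end{enumerate}
The expected reward is therefore at most $a_i+a^-$ if $i$ is regular, and at most $a^-$ if $i$ is the spoiler. Either way it is at most $2s\alpha_i$. Both swapped agents then have utility at most $\alpha_j\cdot2s\alpha_i\le2a^+\alpha_i\le\alpha_i/2$, so neither gains.
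\end{proof}

For a contract $(S,\alpha)$, let $Y^+$ be the set of hired pool agents with share at least $a^+/(2s)$. Then $|Y^+|\le B$.

\begin{lemma}\label{lem:mixno}
Suppose a contract is non-discriminatory, or is fair under some rule and has $|Y^+\cap Y^*|\le m$. Then its revenue is at most $(1+5/s)/k$.
\end{lemma}
\begin{proof}
Let $A=\sum_{x\in R}p_xa_x$. The expected reward is at most $A+a^-$. So it suffices to show $A\le(1+4/s)/k$, and we may assume $A\ge1/k\ge ga^+$. Regular agents with $p_x>0$ have shares at least $a_x/(2s)$. By Lemma~\ref{lem:flat}, it remains to show that their shares are within a factor $2$. This is trivial for equal pay.

Otherwise, swap two such agents with $\alpha_i<\alpha_j$. Pool agents outside $Y^+$ never work, before or after the swap, and $\pi$ vanishes on subsets of $Y^+$. So the expected marginal of a regular agent $x$ is $a_x$ minus $\eta$ times the expected number of other workers in her block.

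We claim that in any new equilibrium, the expected number of workers in each block falls by at most $1$. Suppose it falls by more. Then every $x\ne j$ in the block with $p_x>0$ expects strictly fewer other workers there than before. Her share is positive and has not fallen, so she now works for sure. Only $j$ can then have lowered her probability, which is a contradiction.

The expected weight of the regular workers is thus at least $A-2a^+$ after the swap. By shirking, $i$ secures utility at least $\alpha_j(1-1/n)(A-3a^+)$. Before the swap her utility was at most $\alpha_i(A+a^+)$. Since $a^+\le A/g$ and $g$ is large, fairness requires $\alpha_i\ge\alpha_j/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
The gap to equal pay follows from Lemmas~\ref{lem:mixyes} and~\ref{lem:mixno}.

For the query bound, define $f^\circ$ by replacing $\pi(Y)$ with $\max\{0,|Y|-B\}$. Then $f\le f^\circ$. The two functions agree unless $|Y|<B+m$ and $|Y\cap Y^*|>m$. For a fixed $Y$ with $|Y|\le2B$,
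\[
\Pr\big[|Y\cap Y^*|\ge m\big]\le\binom{2m}m\Big(\frac{2B}{|Q|}\Big)^m\le2^{-m}.
\]
Run the algorithm on $f^\circ$, as in the proof of Theorem~\ref{thm:hard}(b). Apply this bound to the pool part of each set that is queried or returned by a demand query, and to the set $Y^+$ of the output. With $2^{m/2}$ queries, except with probability $2^{1-m/2}$, the run on $f$ is identical and Lemma~\ref{lem:mixno} applies to its output. The expected revenue is at most $(1+6/s)/k$ for large $n$. By Lemma~\ref{lem:mixyes}, the ratio is at least $(1-9/s)k\ge(1-4\eps)\Lambda(n)-1$. Rescaling $\eps$ finishes the proof.
\end{proof}

\section{Conclusions}

The constant-factor theory of swap fairness needs both submodular rewards and pure equilibria. If either assumption is dropped, the best ratio becomes $(1\pm o(1))\ln n/\ln\ln n$, and an equal-pay contract attains it. For XOS rewards with a fixed incentive margin, optimistic selection restores a minimum wage and a constant approximation, while pessimistic selection does not. This gives a concrete reason to prefer the optimistic rule when extending the definition.

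Two questions remain open. One is the exact constant for submodular rewards with pure equilibria. The other is whether Theorem~\ref{thm:mixed} has an NP-hardness counterpart for succinctly represented submodular rewards.

\section*{Disclosure of AI Use}
The results and text of this paper were produced by an AI system.

\end{document}
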